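# Global exactness for Hörmander's overdetermined systems from an interior estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji, Yao and Yu proved that the complex attached to one of Hörmander's first-order systems is exact on $L^2_{\rm loc}$ when the domain has a suitably convex exhaustion function. We give a short, self-contained proof. It uses one weight, and it needs no density theorem for the global graph norm, no complete metric and no boundary condition. The constant in the interior estimate does not depend on the weight, so the global estimate follows by summing a geometric series. We also remove the semidefiniteness hypothesis from the theorem.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^n$ be open. Consider operators with smooth complex coefficients,
$$P_j=p_j+a_j^0,\qquad p_j=\sum_{\nu=1}^n a_j^\nu\partial_\nu\qquad(1\le j\le r).$$
Let $\bar p_j$ be the conjugate vector field. As in [JYY], assume that there are smooth functions $c_{jk}^l=-c_{kj}^l$, $d_{jk}^l$ and $e_{jk}^l$ such that
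$$[P_j,P_k]=\sum_l c_{jk}^lP_l,\tag{A1}$$
$$\sum_{\text{cyclic in }i,j,k}\Big(\sum_s c_{ij}^sc_{sk}^l-p_ic_{jk}^l\Big)=0,\tag{A2}$$
$$[p_j,\bar p_k]=\sum_l\big(d_{jk}^lp_l-e_{jk}^l\bar p_l\big).\tag{A3}$$
No independence, constant rank or ellipticity is assumed.

A *$q$-form* is a function on $\Omega$ with values in $\Lambda^q\mathbb C^r$, which carries its standard Hermitian product. Let $\theta^1,\dots,\theta^r$ be the standard basis of $\mathbb C^r$. Put $\varepsilon_j=\theta^j\wedge{}$, and let $\iota_j$ be its adjoint, so that
$$\iota_k\varepsilon_j+\varepsilon_j\iota_k=\delta_{jk}.\tag{1}$$
Define
$$D=\sum_j\varepsilon_jP_j-\sum_{j<k}\sum_l c_{jk}^l\,\varepsilon_j\varepsilon_k\iota_l .\tag{2}$$
In antisymmetric components, this reads
$$(Du)_{j_1\dots j_q}=\sum_a(-1)^{a-1}P_{j_a}u_{j_1\dots\widehat{j_a}\dots j_q}+\sum_{a<b}\sum_l(-1)^{a+b}c^l_{j_aj_b}u_{l\,j_1\dots\widehat{j_a}\dots\widehat{j_b}\dots j_q}.$$
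Thus $D$ on $(q-1)$-forms is the operator $\mathcal P_q$ of [JYY]. All derivatives are taken in the sense of distributions.

Put
$$H_{jk}=p_j\bar p_k+\sum_l e_{jk}^l\bar p_l .$$
For real $\varphi\in C^2(\Omega)$, Hörmander's quadratic form is
$$Q_{\varphi,x}(\xi)=\operatorname{Re}\Big(\sum_{j,k}(H_{jk}\varphi)(x)\,\xi_j\bar\xi_k\Big).$$
Its eigenvalues $\lambda_1(x)\le\dots\le\lambda_r(x)$ are those of the Hermitian part $h=(h_{jk})$ of the matrix $(H_{jk}\varphi)$. We call $\varphi$ an *exhaustion function* if all the sets $\{\varphi\le t\}$ are compact.

**Theorem.** *Assume (A1)–(A3) and let $1\le q\le r$. Suppose that $\Omega$ has an exhaustion function $\varphi\in C^2(\Omega)$ with*
$$\lambda_1+\dots+\lambda_q>0\quad\text{on }\Omega.\tag{3}$$
*Then for every $q$-form $f\in L^2_{\rm loc}(\Omega)$ with $Df=0$ there is a $(q-1)$-form $u\in L^2_{\rm loc}(\Omega)$ with $Du=f$.*

This contains the main theorem of Ji, Yao and Yu [JYY, Theorem 3.1]. They assume that $Q_{\varphi,x}$ is positive semidefinite of rank at least $r-q+1$. That means $\lambda_1\ge0$ and $\lambda_q>0$, which implies (3).

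### Previous work

These systems, and the existence theory in degree one, are due to Hörmander [H1]. The proof in [JYY] is the only one I know in all degrees and in the generality above. Its estimate is reused in [JY1]. Ji and Yao [JY2, Theorem 1.1] later proved a bundle-valued theorem on manifolds under a weaker convexity condition. That theorem concerns Levi flat structures, which satisfy constant rank conditions, so it does not cover the degenerate systems allowed here.

An $L^2$ proof must extend an estimate for smooth forms to forms that are only square integrable near the boundary. For $\bar\partial$ there are three classical ways to do this:

- boundary conditions on smoothly bounded subdomains [H2];
- a complete metric [AV];
- three different weights, adapted to a sequence of cutoffs [H3, Chapter IV].

Each rests on a density theorem for a graph norm. The proof in [JYY] takes the third route.

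### What is new

We use none of these devices. For a weight $e^{-\chi(\varphi)}$ with $\chi$ convex and nondecreasing, the usual integration by parts gives
$$\int_K\chi'(\varphi)|g|^2e^{-\chi(\varphi)}\le C_K\big(\|g\|^2+\|Dg\|^2+\|D^*g\|^2\big)$$
on each compact set $K$. There is no condition on the support of $g$, and $C_K$ is **independent of $\chi$**. We can therefore choose $\chi$ after all the constants are known, sum over the shells $\{m\le\varphi\le m+1\}$, and absorb $\|g\|^2$. The cutoff errors never have to tend to zero.

This removes from the proof in [JYY]:

- the density lemma, with its sequence of cutoffs and its auxiliary function $\tau$ (Lemma 3.3);
- the three weights and the variable error terms in the Bochner inequality (Proposition 3.1);
- Hilbert space adjoints of unbounded operators and their domains (Lemma 3.2).

I have not found this summation argument in the literature, even for $\bar\partial$. It is close in spirit to the fact that a rapidly growing potential can make boundary conditions unnecessary [NNO].

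The remaining ingredients are classical: the derivation argument for $D^2=0$ [CE], interior mollification [F], and Hörmander's commutator and duality arguments [H1, H2]. We prove all of them. Exterior algebra replaces the multi-index computations of [JYY, Propositions 2.1 and 2.2, Lemma 3.1].

Sections 2 and 3 contain the whole proof. Section 4 gives two consequences.

## 2. Two standard lemmas

**Lemma 1.** $D^2=0$.

*Proof.* Let $D_0$ be the operator (2) with $p_j$ in place of $P_j$. It is an antiderivation, because each of its terms is one. The difference $D-D_0$ is left multiplication by a $1$-form. Hence
$$D(u\wedge w)=Du\wedge w+(-1)^{\deg u}u\wedge D_0w.$$
Applying this twice gives
$$D^2(u\wedge w)=D^2u\wedge w+u\wedge D_0^2w .$$
By induction on the degree, it suffices to check that $D^2u=0$ for functions $u$ and that $D_0^2\theta^l=0$. The first identity is (A1), since
$$(D^2u)_{jk}=[P_j,P_k]u-\sum_lc_{jk}^lP_lu.$$
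For the second, $\omega=D_0\theta^l$ has components $\omega_{jk}=-c_{jk}^l$. Thus
$$(D_0\omega)_{ijk}=\sum_{\rm cyclic}\Big(p_i\omega_{jk}-\sum_sc_{ij}^s\omega_{sk}\Big)$$
is the left side of (A2). The coefficients are smooth, so $D^2=0$ also holds on distributions. ∎

Let $\rho_t(x)=t^{-n}\rho(x/t)$, where $\rho$ is smooth, is supported in the unit ball and has integral $1$.

**Lemma 2 (Friedrichs).** *Let $A$ be a first-order matrix differential operator on $\Omega$ with smooth leading coefficients and a continuous zero-order term. If $v\in L^2$ has compact support in $\Omega$ and $Av\in L^2$, then $A(\rho_t*v)\to Av$ in $L^2$ as $t\to0$.*

*Proof.* It suffices to show that $A(\rho_t*v)-\rho_t*(Av)\to0$ in $L^2$. This is clear for the zero-order term. For a scalar term $a\partial_\nu$ we may assume that $a$ has compact support. The difference is then the integral operator with kernel
$$(a(x)-a(y))(\partial_\nu\rho_t)(x-y)+(\partial_\nu a)(y)\rho_t(x-y)$$
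applied to $v$. This kernel is $O(t^{-n})$ and vanishes for $|x-y|>t$, so these operators are uniformly bounded on $L^2$. They tend to zero on $C_c^\infty$, and hence on every element of $L^2$. ∎

## 3. Proof of the theorem

Add a constant to $\varphi$ so that $\varphi\ge0$. Let $\chi\in C^2(\mathbb R)$ satisfy $\chi'\ge0$ and $\chi''\ge0$, and put $\psi=\chi\circ\varphi$. All norms and inner products below are those of $L^2_\psi$:
$$(u,v)=\int_\Omega\langle u,v\rangle e^{-\psi}\,dx .$$
A star denotes the *formal* adjoint for this product. Thus
$$p_k^*=-\bar p_k+(\bar p_k\psi)-b_k,\qquad b_k=\sum_\nu\partial_\nu\bar a_k^\nu.\tag{4}$$
Write
$$D=S+B,\qquad D^*=S^*+B^*,\qquad S=\sum_j\varepsilon_jp_j,\qquad S^*=\sum_j\iota_jp_j^*.$$
Here $B$ and $B^*$ are smooth matrix functions that do not depend on $\chi$.

Multiplication by $e^{-\psi}$ is a bijection of $C_c^1(\Omega)$. So for $u,f\in L^2_{\rm loc}$, the equation $Du=f$ is equivalent to $(D^*v,u)=(v,f)$ for all $v\in C^1_c$. The same holds with $D$ and $D^*$ interchanged.

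Let $W$ be the space of $q$-forms $g$ with $g,Dg,D^*g\in L^2_\psi$, and put
$$E(g)=\|g\|^2+\|Dg\|^2+\|D^*g\|^2 .$$

### Step 1. The interior estimate

*For each compact $K\subset\Omega$ there is a constant $C_K>0$, independent of $\chi$, such that*
$$\int_K\chi'(\varphi)|g|^2e^{-\psi}\le C_K\,E(g)\qquad(g\in W).\tag{5}$$

Fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ on $K$, and a compact neighbourhood $K'\subset\Omega$ of its support. The letter $C$ denotes constants that may depend on these choices, on $\varphi$ and on the system, but not on $\chi$.

First let $v$ be a smooth $q$-form supported in $K'$, and put $N^2=\sum_j\|p_jv\|^2$. By (1),
$$S^*S+SS^*=\sum_jp_j^*p_j+\sum_{j,k}\varepsilon_j\iota_k[p_j,p_k^*].$$
Pairing with $v$ gives
$$N^2+\sum_{j,k}\big([p_j,p_k^*]\iota_kv,\iota_jv\big)=\|Sv\|^2+\|S^*v\|^2\le C\,E(v).\tag{6}$$

By (4), $[p_j,p_k^*]=-[p_j,\bar p_k]+(p_j\bar p_k\psi)-(p_jb_k)$. Insert (A3), and then substitute $\bar p_l=-p_l^*+(\bar p_l\psi)-b_l$. This gives
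$$[p_j,p_k^*]=(H_{jk}\psi)-\sum_l\big(d_{jk}^lp_l+e_{jk}^lp_l^*+e_{jk}^lb_l\big)-(p_jb_k).$$
The terms other than $H_{jk}\psi$ contribute at most $C\|v\|(N+\|v\|)$ in absolute value to (6). For the terms containing $p_l^*$, this follows from
$$(e_{jk}^lp_l^*\iota_kv,\iota_jv)=\big(\iota_kv,\;p_l(\bar e_{jk}^l\iota_jv)\big).$$
For the others it is immediate. Since $C\|v\|N\le N^2+C^2\|v\|^2$, we obtain
$$\operatorname{Re}\sum_{j,k}\big((H_{jk}\psi)\iota_kv,\iota_jv\big)\le C\,E(v).\tag{7}$$

The chain rule gives
$$H_{jk}\psi=\chi'(\varphi)H_{jk}\varphi+\chi''(\varphi)(p_j\varphi)(\bar p_k\varphi).\tag{8}$$
Therefore, at each point,
$$\operatorname{Re}\sum_{j,k}(H_{jk}\psi)\langle\iota_kv,\iota_jv\rangle=\chi'(\varphi)\Big\langle\sum_{j,k}h_{jk}\varepsilon_j\iota_kv,v\Big\rangle+\chi''(\varphi)\Big|\sum_k(\bar p_k\varphi)\iota_kv\Big|^2 .$$
The last term is nonnegative. The operator $\sum h_{jk}\varepsilon_j\iota_k$ is the derivation of the exterior algebra that acts as $h$ on $\mathbb C^r$. Wedge products of orthonormal eigenvectors of $h$ diagonalize it, so its least eigenvalue on $\Lambda^q$ is $\lambda_1+\dots+\lambda_q$. By (3), this continuous function has a positive lower bound on $K'$. Thus (7) yields
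$$\int\chi'(\varphi)|v|^2e^{-\psi}\le C\,E(v).\tag{9}$$

Now let $g\in W$. The commutators
$$[D,\zeta]=\sum_j(p_j\zeta)\varepsilon_j,\qquad[D^*,\zeta]=-\sum_j(\bar p_j\zeta)\iota_j$$
are bounded and independent of $\chi$. Hence $E(\zeta g)\le C\,E(g)$. Apply (9) to $v=\rho_t*(\zeta g)$ and let $t\to0$ with $\chi$ fixed. The functions $e^{\pm\psi}$ and $\chi'(\varphi)$ are bounded on $K'$. So Lemma 2, applied to $D$ and $D^*$, shows that (9) holds for $\zeta g$ with the same constant. This proves (5).

### Step 2. Summation

Let $f$ be as in the theorem. The compact sets $K_m=\{m\le\varphi\le m+1\}$, $m=0,1,2,\dots$, cover $\Omega$. Choose $\chi$ so that, for every $m$,
$$\chi'(m)\ge2^{m+2}C_{K_m}\qquad\text{and}\qquad e^{-\chi(m)}\int_{K_m}|f|^2\le2^{-m}.$$
This is possible because the constants $C_{K_m}$ do not depend on $\chi$. For instance, take $\chi(t)=\sum_{m\ge0}A_m\max(t-m+1,0)^3$ with each $A_m>0$ large enough.

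The second condition gives $f\in L^2_\psi$. The first condition and (5) give, for $g\in W$,
$$\|g\|^2\le\sum_{m\ge0}\int_{K_m}|g|^2e^{-\psi}\le\sum_{m\ge0}2^{-m-2}E(g)=\tfrac12E(g).$$
Since $\|g\|$ is finite, we conclude that
$$\|g\|^2\le\|Dg\|^2+\|D^*g\|^2\qquad(g\in W).\tag{10}$$

### Step 3. Duality

Let $Z$ be the space of $q$-forms $g\in L^2_\psi$ with $Dg=0$. It contains $f$. It is closed, because convergence in $L^2_\psi$ implies convergence as distributions.

Given a $q$-form $v\in C_c^1$, let $g$ be its orthogonal projection onto $Z$. For each $(q-1)$-form $w\in C_c^1$, Lemma 1 gives $Dw\in Z$, so $(Dw,v-g)=0$. This says that $D^*g=D^*v$. Hence $g\in W$, and (10) gives
$$|(v,f)|=|(g,f)|\le\|g\|\,\|f\|\le\|D^*v\|\,\|f\|.$$
So $D^*v\mapsto(v,f)$ is a well-defined linear functional of norm at most $\|f\|$. Apply the Riesz representation theorem in the closure of its domain. We get a $(q-1)$-form $u\in L^2_\psi\subset L^2_{\rm loc}$ with $\|u\|\le\|f\|$ and
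$$(D^*v,u)=(v,f)\qquad(v\in C^1_c).$$
That is, $Du=f$. ∎

## 4. Two consequences

The semidefiniteness hypothesis of [JYY] can be dropped altogether, leaving the condition of Andreotti and Grauert [AG]. We use the classical device of changing the metric to make the negative eigenvalues small; see [AV] and [D, Chapter IX].

**Corollary 1.** *The theorem remains true if (3) is replaced by the assumption that $Q_{\varphi,x}$ has at least $r-q+1$ positive eigenvalues at every point.*

*Proof.* The assumption is that $\lambda_q>0$. Put $t=q/\lambda_q$ and $M_0=\exp(th/2)$. The eigenvalues of $M_0hM_0^*$ are $\lambda_je^{t\lambda_j}$. All are at least $-1/t=-\lambda_q/q$, and those with $j\ge q$ are at least $\lambda_q$. So any $q$ of them have positive sum.

This property and invertibility are open conditions, and $M_0$ is continuous. Approximating $M_0$ by means of a partition of unity, we obtain a smooth $M:\Omega\to GL_r(\mathbb C)$ such that $MhM^*$ satisfies (3).

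Put $p_j'=\sum_aM_{ja}p_a$. Let $\Phi(x)$ be the automorphism of the exterior algebra with $\Phi\theta^a=\sum_jM_{ja}\theta^j$. Then
$$D':=\Phi D\Phi^{-1}=\sum_j\varepsilon_jp_j'+B',\qquad (D')^2=0,$$
where $B'$ is smooth and of order zero.

Condition (A3) says that $H_{ab}$ also equals $\bar p_bp_a+\sum_ld_{ab}^lp_l$. Hence the operator
$$H'_{jk}=\sum_{a,b}M_{ja}\overline{M_{kb}}\,H_{ab}$$
differs from $p_j'\bar p_k'$ by a smooth combination of the $\bar p_l'$, and from $\bar p_k'p_j'$ by a smooth combination of the $p_l'$. So the $p_j'$ satisfy (A3), with associated operators $H'_{jk}$. The Hermitian part of $(H'_{jk}\varphi)$ is $MhM^*$.

These are the only properties used in Section 3. We can therefore solve $D'u'=\Phi f$ in $L^2_{\rm loc}$ and take $u=\Phi^{-1}u'$. ∎

Finally we recover the resolution of [JYY, Corollary 3.1]. Let $\mathcal L^q$ be the sheaf of $q$-forms $u$ with $u,Du\in L^2_{\rm loc}$. Let $\mathcal S_P$ be the sheaf of $L^2_{\rm loc}$ solutions of $P_1u=\dots=P_ru=0$.

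**Corollary 2.** *Assume (A1)–(A3), and suppose that $p_1,\dots,p_r$ are linearly independent at every point. Then*
$$0\to\mathcal S_P\to\mathcal L^0\xrightarrow{D}\mathcal L^1\xrightarrow{D}\cdots\xrightarrow{D}\mathcal L^r\to0$$
*is a fine resolution. If $\Omega$ also has an exhaustion function as in Corollary 1, then $H^q(\Omega,\mathcal S_P)=0$.*

*Proof.* Fix $y\in\Omega$ and put $s(x)=|x-y|^2$. The form
$$Q_{s,y}(\xi)=2\sum_\nu\Big|\sum_ja_j^\nu(y)\xi_j\Big|^2$$
is positive definite. So $Q_s$ is positive definite on every sufficiently small ball $\{s<\delta\}$. By the chain rule (8), the exhaustion function $-\log(\delta-s)$ of such a ball also has a positive definite form. The theorem gives exactness on these balls in every positive degree. Exactness at $\mathcal L^0$ is the definition of $\mathcal S_P$.

The sheaves $\mathcal L^q$ are $C^\infty$-modules, hence fine. Their global sections therefore compute $H^q(\Omega,\mathcal S_P)$, and Corollary 1 gives the vanishing. ∎
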